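\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{conjecture}[definition]{Conjecture}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[definition]{Example}
\newtheorem*{claim}{Claim}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\mfrak}{\mathfrak{m}}
\DeclareMathOperator{\OC}{OC}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Local Torelli theorems]{Local Torelli theorems away from the singular locus of the theta divisor}
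\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a general curve of genus $g\geq 7$ is determined by the cubic and quartic terms of $\log\theta$ at one general point of its Jacobian. The cubic term alone leaves finitely many possibilities, and so does the osculating cone of order $3$ at a general point of the theta divisor. For every non-hyperelliptic curve of genus at least $4$ we prove a theorem of the same kind, with an order independent of $g$, and we express the canonical ideal through the expansion at a smooth point of the theta divisor. The method also applies to general Prym varieties and general principally polarized abelian varieties.
\end{abstract}

\maketitle

\section{Introduction}
\label{introduction}

Let $C$ be a smooth complex projective curve of genus $g$. By Torelli's theorem, $C$ can be recovered from the Brill-Noether locus
$$
\Theta=W^0_{g-1}(C)\subset \Pic^{g-1}(C).
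$$
A local Torelli theorem recovers $C$ from a few Taylor coefficients at a single point. Put $V=H^0(C,\omega_C)$ and $W=V^*=H^1(C,\OO_C)$. For $L\in \Pic^{g-1}(C)$, the covering $W\to \Pic^{g-1}(C)$, $z\mapsto L+z$, provides flat coordinates centred at $L$. In these coordinates $\Theta$ is the zero divisor of a theta function $\theta_L$ on $W$, which is unique up to a factor $\exp(p)$ with $p$ a polynomial of degree at most $2$. If $L\notin\Theta$, then
$$
\log\theta_L\ =\ (\text{terms of degree}\leq 2)\ +\ c_3\ +\ c_4\ +\ \cdots,
$$
and the forms $c_n=c_n(C,L)\in \Sym^nV$ are intrinsic. If $L\in\Theta$, one has instead the $n$-th infinitesimal neighbourhood $\Theta_{n,L}\subset W$ of $L$ in $\Theta$. It determines the osculating cone $\OC_n(\Theta,L)$, which is cut out by the homogeneous components of $\theta_L$ of degree at most $n$.

The local Torelli theorems known to us use a \emph{singular} point of a locus $W^0_d(C)$. Kempf \cite{Kem86} obtained the equations of a canonical curve of genus $4$ from a double point of $\Theta$. Kempf and Schreyer \cite{KS88} recovered general curves of higher genus from the osculating cone at a double point. Hoff and Mayer \cite{HM} treated the isolated singularities of $W^0_d(C)$ for $g=2(d-1)$, and Hoff \cite{Hof17} used focal schemes at points of positive-dimensional loci $W^1_d(C)$. Other reconstructions from Taylor coefficients, such as those of \cite{Dub81} and \cite{GSM04}, involve a number of theta functions that grows exponentially with $g$.

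Our main theorem says that no singular point is needed, and that the point need not even lie on $\Theta$. We call two tuples of forms \emph{equivalent} if one linear isomorphism carries the first to the second. We write $(C,L)\sim(C',L')$ if $(C',L')$ is isomorphic to $(C,L)$ or to $(C,\omega_C\otimes L^{-1})$. Such pairs have equivalent expansions.

\begin{theorem}
\label{mainTheorem}
Let $g\geq 7$. There is a dense Zariski open set $U$ of pairs $(C,L)$, with $C$ of genus $g$ and $L\in\Pic^{g-1}(C)\setminus\Theta$, such that the following holds.
\begin{itemize}
\item[(a)] If two pairs in $U$ have equivalent $(c_3,c_4)$, then $(C,L)\sim(C',L')$.
\item[(b)] Only finitely many pairs in $U$ give the same cubic hypersurface $\{c_3=0\}\subset\PP^{g-1}$ up to projective equivalence.
\end{itemize}
Likewise, on a dense open set of pairs with $L\in\Theta$, the projective equivalence class of $\PP(\OC_3(\Theta,L))$ determines $(C,L)$ up to finitely many possibilities.
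\end{theorem}

Part (b) is optimal in two respects: there are no intrinsic terms of lower degree, and the statement is false for $g\leq 6$ (see Section \ref{preliminaries}).

With slightly higher order we can treat special curves. For a non-hyperelliptic curve of genus $g\geq4$, the canonical ideal $I(C)\subset \Sym V$ is generated in degrees at most $3$. It is generated by quadrics unless $C$ is trigonal or a plane quintic \cite[Chapter III]{ACGH}.

\begin{theorem}
\label{everyCurve}
Let $g\geq 4$ and $m\in\{2,3\}$. Let $C$ be any non-hyperelliptic curve of genus $g$ whose canonical ideal is generated in degrees at most $m$.
\begin{itemize}
\item[(a)] For $L$ in a dense open subset of $\Theta$, the space $I_m(C)$ consists of the forms of degree $m$ apolar to an explicit form $F_{2m}$ computed from $\Theta_{2m,L}$. If $C'$ is any curve of genus $g$, $L'\in\Theta'$ is any point, and a linear isomorphism carries $\Theta_{2m,L}$ to $\Theta'_{2m,L'}$, then $(C,L)\sim(C',L')$.
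\item[(b)] One can choose dense open subsets $U_C\subset\Pic^{g-1}(C)\setminus\Theta$, one for each such curve, with the following property. If $L\in U_C$ and $L'\in U_{C'}$ have equivalent $(c_3,\dots,c_{2m+1})$, then $(C,L)\sim(C',L')$.
\end{itemize}
\end{theorem}

For $m=2$, part (a) is a closed formula.

\begin{corollary}
\label{formula}
Let $C$ be cut out by quadrics and let $L\in\Theta$ be general. Choose linear coordinates $z_0,\dots,z_{g-1}$ on $W$ in which $\Theta$ is the graph $z_0=\varphi_2+\varphi_3+\varphi_4+\cdots$, where $\varphi_n$ is a form of degree $n$ in $z_1,\dots,z_{g-1}$ and $\varphi_2=\frac12\sum z_i^2$. Then a quadric $q(z_0,\dots,z_{g-1})$ contains the canonical curve if and only if $q(\partial_s,\partial_{u_1},\dots,\partial_{u_{g-1}})$ annihilates the quartic
$$
s^2\varphi_2(u)-2s\,\varphi_3(u)+\frac12\sum_{i=1}^{g-1}\Big(\frac{\partial\varphi_3}{\partial u_i}(u)\Big)^2-\varphi_4(u).
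$$
\end{corollary}

Part of the argument does not use the curve at all. Let $\Acal_g$ be the moduli space of principally polarized abelian varieties.

\begin{theorem}
\label{abelian}
Let $Z\subset\Acal_g$ be an irreducible closed subvariety which contains a polarized product of elliptic curves. On a dense open set of triples $(A,\Theta,e)$ with $[A,\Theta]\in Z$ and $e\in A\setminus\Theta$, the equivalence class of $(c_3,\dots,c_6)$ at $e$ determines the triple up to isomorphism.
\end{theorem}

This covers $\Acal_g$ itself and the closures of the hyperelliptic locus and of the Prym locus; the last contains all Jacobians \cite{Bea77}. The Prym map is generically injective for base curves of genus at least $7$ (see \cite{FS82}), so we obtain a local Prym-Torelli theorem.

\begin{corollary}
A general \'etale double cover of a curve of genus at least $7$ is determined by the Taylor polynomial of order $6$ of its Prym theta function at a general point.
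\end{corollary}

We have not been able to remove the finite ambiguity in Theorem \ref{mainTheorem}. The following statement therefore remains open.

\begin{conjecture}
For large $g$, a general pair $(C,L)$ is determined up to $\sim$ by $c_3$ alone, and a general pair with $L\in\Theta$ by $\OC_3(\Theta,L)$ alone.
\end{conjecture}

Several of our tools are classical. The form $F_{2m}$ comes from the Legendre transform of $\Theta$, that is, from inverting the Gauss map of Andreotti's proof of Torelli's theorem \cite{And58}. This transform is a sum of abelian integrals over part of a hyperplane section. Such sums underlie the theory of translation hypersurfaces of Lie and Wirtinger (see \cite{Gri76}, \cite{Lit83}). To pass from infinitesimal injectivity at order $k$ to injectivity at order $k+1$, we adapt the prolongation argument of Cartan's equivalence method, as it appears in \cite{Sin60}. It is close in spirit to the principle of \cite{CDT87} that variational Torelli implies generic Torelli. This step relies on the classical Torelli theorem and gives no formula for $C$ when $L\notin\Theta$.

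Section \ref{preliminaries} contains three lemmata and a count of parameters. In Section \ref{legendre} we compute the Legendre transform of $\Theta$ and prove the prolongation principle. The theorems are proved in Section \ref{proofs}.

\section{Preliminaries and Motivation}
\label{preliminaries}

We work over $\CC$. Unless stated otherwise, $C$ is a non-hyperelliptic curve of genus $g\geq4$, canonically embedded in the space $\PP(W)$ of lines in $W$. Standard facts on $\Theta$ can be found in \cite{ACGH}. We will use several times that a principal theta divisor is not invariant under any nonzero translation.

A point $L\in\Theta$ is smooth if and only if $h^0(C,L)=1$. In this case there are unique effective divisors $D\in|L|$ and $E\in|\omega_C\otimes L^{-1}|$. Their sum is the divisor of a form $h\in V$, and $\ker h\subset W$ is the tangent hyperplane to $\Theta$ at $L$. We keep this notation throughout. For general $L$, the form $h$ is general and $D+E$ is reduced.

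\begin{lemma}
\label{multiplication}
Let $m\geq2$. For general $L\in\Theta$, the line bundle $\omega_C^m\otimes L^{1-2m}$ has no cohomology.
\end{lemma}

\begin{proof}
The bundle has degree $g-1$. If we take a theta characteristic as origin, then $\psi(L)=\omega_C^m\otimes L^{1-2m}$ is multiplication by $1-2m$. Suppose that $\psi(\Theta)\subset\Theta$. Since $\psi^*\Theta$ is numerically $(2m-1)^2\Theta$, the map $\psi:\Theta\to\Theta$ has degree $(2m-1)^{2g-2}>1$. So for general $x\in\Theta$ there is a nonzero $a\in\ker\psi$ with $x+a\in\Theta$. As $\Theta$ is irreducible and $\ker\psi$ is finite, some such $a$ satisfies $\Theta+a=\Theta$, which is impossible.
\end{proof}

Let $N$ be the normal bundle of $C\subset\PP(W)$. The next lemma is well known (compare \cite{Wah87}).

\begin{lemma}
\label{normalBundle}
If $C$ has Clifford index at least $3$, for instance if $C$ is general of genus $g\geq7$, then $H^0(C,N(-2))=0$.
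\end{lemma}

\begin{proof}
By \cite{Voi88} and \cite{Sch91}, the ideal of such a curve is generated by quadrics, and their syzygies are generated by linear ones. A section of $N(-2)$ is determined by the linear map $\lambda:I_2(C)\to H^0(C,\OO_C)=\CC$ that it induces. A linear syzygy $\sum v_iq_i=0$ gives $\sum\lambda(q_i)v_i=0$ on $C$, hence in $V$. Therefore $\lambda$ extends to a homomorphism of modules $I(C)\to\Sym V$. It follows that $\lambda(q)q'=\lambda(q')q$ for all $q,q'\in I_2(C)$. Since $\dim I_2(C)\geq 2$, we get $\lambda=0$.
\end{proof}

Let $X\subset W$ be the germ of a smooth hypersurface at $0$. In suitable linear coordinates it is a graph
\begin{equation}
\label{graph}
z_0=\varphi(z)=\varphi_2(z)+\varphi_3(z)+\cdots,\qquad z=(z_1,\dots,z_{g-1}).
\end{equation}
We call $X$ \emph{nondegenerate} if $\varphi_2$ has rank $g-1$. Equivalently, the Gauss map of $X$ is a local isomorphism.

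\begin{lemma}
\label{coneAndJet}
Two nondegenerate germs have linearly isomorphic osculating cones of order $3$ if and only if their third infinitesimal neighbourhoods are linearly isomorphic.
\end{lemma}

\begin{proof}
The ideal of the cone is $(z_0,\varphi_2,\varphi_3)$. It determines the tangent hyperplane, the form $\varphi_2$ up to a scalar, and $\varphi_3$ up to a scalar and a multiple of $\varphi_2$. The two scalars can be adjusted by rescaling $z_0$ and $z$. The substitution $z\mapsto z+z_0a$ adds $(\partial_a\varphi_2)\varphi_2$ to $\varphi_3$, and $\partial_a\varphi_2$ runs through all linear forms in $z$.
\end{proof}

We now explain the bound on the genus. Pairs $(C,L)$ depend on $4g-3$ parameters. At a general point of a product of elliptic curves, $c_3$ is a Fermat cubic. Such products are limits of Jacobians, so $c_3(C,L)$ is smooth for a general pair. Smooth cubics in $\PP^{g-1}$ have
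$$
\binom{g+2}{3}-g^2=\binom g3
$$
moduli, and $\binom g3\geq4g-3$ holds only for $g\geq 7$. Hence Theorem \ref{mainTheorem} (b) fails in every smaller genus.

\begin{example}
\label{genusSix}
For $g=6$ and general $L\in\Theta$, the osculating cone of order $3$ is defined by a quadric and a cubic in $\PP^4$. Sextic K3 surfaces have $19$ moduli, while the pairs with $L\in\Theta$ have $20$. We exhibit the missing parameter at the end of Section \ref{proofs}.
\end{example}

\section{The Legendre transform and prolongation}
\label{legendre}

We first obtain the canonical ideal from the expansion of $\Theta$ at a smooth point. Then we let the curve and the point vary, and reduce the remaining statements to first order deformations.

\subsection{The Legendre transform of the theta divisor}

Let $X\subset W$ be a nondegenerate germ with tangent hyperplane $\ker h$. For $h'\in V$ near $h$, there is a unique point $z(h')\in X$ near $0$ with tangent hyperplane $\ker h'$.

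\begin{definition}
The \emph{Legendre transform} of $X$ is the function $F(h')=h'(z(h'))$. We denote by $F_n\in\Sym^nW$ its $n$-th derivative at $h$, so that $F_n(v_1\cdots v_n)=\partial_{v_1}\cdots\partial_{v_n}F(h)$. A form $q\in\Sym^mV$ is \emph{apolar} to $F_n$ if $F_n(qq')=0$ for all $q'\in\Sym^{n-m}V$.
\end{definition}

Since $h'$ vanishes on the tangent space at $z(h')$, we have $\partial_vF(h')=v(z(h'))$. In the coordinates \eqref{graph}, with $h'=(1+s)z_0+\sum u_iz_i$, the point $z(h')$ is the solution of $(1+s)\nabla\varphi(z)+u=0$. Hence $F_n$ depends only on $h$ and on the $n$-th infinitesimal neighbourhood of $0$ in $X$, and it does so holomorphically. If $\varphi_2=\frac12\sum z_i^2$, solving for $z$ gives
\begin{equation}
\label{expansion}
-F=\frac{\varphi_2(u)}{1+s}+\frac{\varphi_3(u)}{(1+s)^2}+\frac{\frac12\sum_i(\partial_i\varphi_3(u))^2-\varphi_4(u)}{(1+s)^3}+O(|u|^5).
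\end{equation}
Replacing $X$ by $\lambda X$ multiplies $F$ by $\lambda$.

\begin{proposition}
\label{residue}
Let $C$ be any curve of genus $g$, possibly hyperelliptic. Let $L\in\Theta$ be a smooth point for which $D$ and $E$ are disjoint. Then $\Theta$ is nondegenerate at $L$, and for $n\geq2$
$$
F_n(v_1\cdots v_n)=(-1)^{n-1}(n-2)!\sum_{x\in D}\Res_x\frac{v_1\cdots v_n}{h^{n-1}}.
$$
\end{proposition}

\begin{proof}
Choose small disjoint coordinate discs around the points of $D$, whose closures miss $E$, and let $\gamma$ be the union of their boundaries. For $h'$ near $h$, let $D(h')$ be the part of the divisor of $h'$ inside the discs. It has degree $g-1$ and depends holomorphically on $h'$. The point $\OO_C(D(h'))$ is a smooth point of $\Theta$ with tangent hyperplane $\ker h'$. Thus the Gauss map has a holomorphic local section through $L$. So it is a local isomorphism, and $\OO_C(D(h'))=L+z(h')$.

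Let $w\in V$ and let $\Phi$ be a primitive of $w$ on the discs. Up to a constant, $w(z(h'))$ is the sum of the values of $\Phi$ on $D(h')$, which equals $\frac1{2\pi i}\int_\gamma\Phi\,d\log h'$. Differentiation in the direction $v$ and integration by parts give
$$
\partial_v\partial_wF(h')=\frac1{2\pi i}\int_\gamma\Phi\,d\Big(\frac v{h'}\Big)=-\frac1{2\pi i}\int_\gamma\frac{vw}{h'}.
$$
The formula follows by differentiating $n-2$ more times.
\end{proof}

\begin{corollary}
\label{ideal}
In the situation of Proposition \ref{residue}, let $m\geq 2$. Assume that $n=2m+2$, or that $n=2m$ and $\omega_C^m\otimes L^{1-2m}$ has no cohomology. Then $I_m(C)$ is the space of forms of degree $m$ apolar to $F_n$, provided that $C$ is not hyperelliptic.
\end{corollary}

\begin{proof}
Let $Y$ be the subscheme $(n-1)D\subset C$. Near $D$ its ideal is generated by $h^{n-1}$. Hence $(q,q')\mapsto\sum_{x\in D}\Res_x(qq'/h^{n-1})$ is a perfect pairing between $H^0(\omega_C^m|_Y)$ and $H^0(\omega_C^{n-m}|_Y)$. We have
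$$
H^0(C,\omega_C^m(-Y))=0\quad\text{and}\quad H^1(C,\omega_C^{n-m}(-Y))=0.
$$
For $n=2m$ this is the hypothesis, and for $n=2m+2$ the two degrees are $1-g$ and $3g-3$. By the second vanishing and Max Noether's theorem, $\Sym^{n-m}V$ maps onto $H^0(\omega_C^{n-m}|_Y)$. So $q$ is apolar to $F_n$ if and only if it vanishes on $Y$. By the first vanishing, this happens if and only if $q$ vanishes on $C$.
\end{proof}

\subsection{Regular points}

Let $B$ be a smooth variety and let $\Xcal\to B$ be a torsor under an abelian scheme of relative dimension $g$, with a relative divisor $\Theta$ inducing principal polarizations. For curves we take $\Xcal=\Pic^{g-1}$ over an open subset $B$ of a fine moduli space of curves with level structure. Then the Kodaira-Spencer map of $B$ is an isomorphism.

A \emph{frame} at $t\in\Xcal$ is an isomorphism of $\CC^g$ with the tangent space to the fibre. After a local choice of frames, the theta functions centred at the points $t$ form a holomorphic family $\theta_t(z)$. Let $\mfrak\subset\CC[[z]]$ be the maximal ideal.

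\begin{definition}
A point $t\in\Xcal$ is \emph{$k$-regular} if the linear map
\begin{align*}
T_t\Xcal\oplus\mathfrak{gl}_g\oplus\CC[z]_{\leq2}&\longrightarrow\CC[[z]]/\mfrak^{k+1},\\
(\xi,a,p)&\longmapsto\partial_\xi\theta_t+\sum_{i,j}a_{ij}z_j\frac{\partial\theta_t}{\partial z_i}+p\,\theta_t
\end{align*}
is injective.
\end{definition}

This does not depend on the choices, and it is an open condition in the analytic topology on all of $\Xcal$. In particular, regularity at a point of $\Theta$ implies regularity at nearby points outside $\Theta$.

Let $P\to\Xcal\setminus\Theta$ be the bundle of frames, and consider the $\GL_g$-equivariant map
$$
j_k=(c_3,\dots,c_k):P\longrightarrow\bigoplus_{n=3}^k\CC[z]_n .
$$
This map is algebraic. Indeed, by the theorem of the cube, the quotient
$$
\frac{\theta_t(x+y+z)\,\theta_t(x)\,\theta_t(y)\,\theta_t(z)}{\theta_t(x+y)\,\theta_t(x+z)\,\theta_t(y+z)\,\theta_t(0)}
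$$
is a rational function of $t$ and of three points $x,y,z$ of the abelian scheme, since it is characterized by its divisor and by its value $1$ at $x=0$. Its trilinear term at the origin is the third derivative of $\log\theta_t$. The higher derivatives are obtained by applying invariant vector fields.

Division by $\theta_t$ shows that $t\notin\Theta$ is $k$-regular if and only if $j_k$ is an immersion at the frames over $t$. These frames form a Zariski open subset $P_k\subset P$.

\begin{lemma}
\label{criterion}
Let $k\geq3$ and let $t$ be a smooth point of the theta divisor of its fibre. Suppose that every first order deformation of $t$ inside $\Theta$, together with a frame, that keeps $\Theta_{k,t}\subset\CC^g$ fixed is trivial. Then $t$ is $k$-regular.
\end{lemma}

\begin{proof}
Let $(\xi,a,p)$ be in the kernel. Setting $z=0$ shows that $\xi$ is tangent to $\Theta$. Under the deformation $(\xi,a)$, the function $\theta_t$ becomes $(1-\varepsilon p)\theta_t$ modulo $\mfrak^{k+1}$, so $\Theta_{k,t}$ stays fixed. Hence $\xi=0$ and $a=0$. Now $p\,\theta_t\in\mfrak^{k+1}$, and $\theta_t$ vanishes to order one. Thus $p\in\mfrak^3$, that is, $p=0$.
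\end{proof}

\subsection{The prolongation principle}

A vector $v\in\CC^g$ defines a vector field $X_v$ on $P$, which translates the point in the direction $v$ and keeps the frame. Since the $c_n$ are Taylor coefficients of one function,
\begin{equation}
\label{shift}
dc_n(X_v)=\partial_vc_{n+1}.
\end{equation}

\begin{proposition}
\label{prolongation}
Let $k\geq 3$ and let $S\subset P$ be the preimage of a smooth irreducible locally closed subvariety of $B$, possibly a point. There is a dense $\GL_g$-invariant open subset $S^\circ\subset S$ with the following property. If $\pi\in S^\circ$ and $\pi'\in P_k$ satisfy $j_{k+1}(\pi)=j_{k+1}(\pi')$, then the underlying triples $(A,\Theta,e)$ and $(A',\Theta',e')$ are isomorphic.
\end{proposition}

\begin{proof}
Let $Y\subset S\times P_k$ be the reduced subscheme where $j_{k+1}(\pi)=j_{k+1}(\pi')$. The projection $Y\to S$ has finite fibres, because $j_k$ is an immersion on $P_k$. It is therefore \'etale over a dense open subset $S^\circ$, which we can take to be invariant.

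Let $(\pi,\pi')\in Y$ with $\pi\in S^\circ$. Near $\pi$ there is a holomorphic map $\sigma$ from $S$ to $P_k$ with $\sigma(\pi)=\pi'$ and $j_{k+1}\circ\sigma=j_{k+1}$. The fields $X_v$ are tangent to $S$. By \eqref{shift}, the vector $dj_k(X_v)$ at a point depends only on the value of $j_{k+1}$ there. So for $\rho$ near $\pi$,
$$
dj_k\big(d\sigma(X_v(\rho))\big)=dj_k\big(X_v(\rho)\big)=dj_k\big(X_v(\sigma(\rho))\big).
$$
As $dj_k$ is injective at $\sigma(\rho)$, we get $d\sigma(X_v)=X_v$. Thus $\sigma$ commutes with small translations.

Let $\theta$ and $\theta'$ be the theta functions on $\CC^g$ given by $\pi$ and $\pi'$. We have shown that $\log\theta$ and $\log\theta'$ have the same third derivatives at all small $z$. Hence $\theta'=\exp(p)\,\theta$ on $\CC^g$ for a polynomial $p$, and the two functions have the same zero divisor. The period lattice of a principal theta function is the group of translations preserving its divisor. So the two lattices agree as well, and the identity of $\CC^g$ induces the required isomorphism.
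\end{proof}

For Jacobians, the conclusion means that $(C,L)\sim(C',L')$. Indeed, by the precise form of Torelli's theorem \cite{Ser01}, every isomorphism of polarized Jacobians is, up to sign, induced by an isomorphism of curves. Both this induced map and $L\mapsto\omega_C\otimes L^{-1}$ preserve the theta divisor in $\Pic^{g-1}$, and no nonzero translation does.

\section{Proof of the main theorems}
\label{proofs}

We will apply Lemma \ref{criterion} twice, in the following setting. Let $L\in\Theta$ be a smooth point with $D+E$ reduced. Consider a first order deformation of $C$, of $L\in\Theta$ and of a frame, which keeps $\Theta_{k,L}$ fixed. We represent it by a holomorphic arc with parameter $\varepsilon$, and a dot denotes the derivative at $\varepsilon=0$. The frames place all canonical curves $C_\varepsilon$ in the same space $\PP(W)$, so the arc has a normal field $\nu\in H^0(C,N)$. The tangent hyperplane is fixed to first order, so we can scale $h_\varepsilon$ such that
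\begin{equation}
\label{fixed}
\dot h=0,\qquad \dot F_n=0\quad\text{for }n\leq k.
\end{equation}

\begin{lemma}
\label{trivial}
If $\nu=0$, then the deformation is trivial.
\end{lemma}

\begin{proof}
The Kodaira-Spencer class is the image of $\nu$ in $H^1(C,T_C)$, so it vanishes. The deformation is then given by a vector $\dot L$ tangent to $\Theta$ and an endomorphism $a$ of $W$. The vector field of $a$ on $\PP(W)$ is tangent to $C$, hence zero along $C$. Therefore $a$ is a scalar. A scalar moves no hyperplane, so $\dot L$ lies in the kernel of the differential of the Gauss map. By Proposition \ref{residue}, $\dot L=0$. Finally $0=\dot F_2=aF_2$ gives $a=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainTheorem}]
We show that $\nu=0$ for $k=3$, when $(C,L)$ is a general pair with $L\in\Theta$. To do so we turn $\dot F_3=0$ into a system of linear equations, and solve this system on a union of lines.

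\medskip

Put $n=g-1$. At the $i$-th point of $D$, choose a local coordinate $t$ with $h=t\,dt$. Define $x_i,y_i\in W$ by
$$
v=\big(x_i(v)+y_i(v)\,t+\cdots\big)\,dt\qquad\text{for }v\in V.
$$
Thus $x_i$ represents the point, and $x_i,y_i$ span the tangent line to $C$. We have $x_i(h)=0$ and $y_i(h)=1$. Since $h^0(C,L)=1$, the $x_i$ form a basis of $\ker h$. By Proposition \ref{residue}, the cubic polynomial $v\mapsto F_3(v^3)$ is
$$
3\sum_{i=1}^nx_i^2y_i .
$$
All these choices can be made holomorphically in $\varepsilon$. Hence \eqref{fixed} gives $\dot x_i(h)=\dot y_i(h)=0$ and
\begin{equation}
\label{derivative}
\sum_{i=1}^n\big(2x_iy_i\dot x_i+x_i^2\dot y_i\big)=0 .
\end{equation}
Fix $e_0\in W$ with $e_0(h)=1$, and write
$$
y_i=e_0+\sum_kb_{ik}x_k,\qquad\dot x_i=\sum_jw_{ij}x_j .
$$
The terms of \eqref{derivative} containing $e_0$ show that $(w_{ij})$ is skew-symmetric. The coefficient of $x_ix_jx_k$ for distinct $i,j,k$ then gives
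\begin{equation}
\label{system}
w_{ij}(b_{ik}-b_{jk})+w_{jk}(b_{ji}-b_{ki})+w_{ki}(b_{kj}-b_{ij})=0 .
\end{equation}

\begin{claim}
For $g\geq 6$ and a general pair $(C,D)$, the only skew-symmetric solution of \eqref{system} is zero.
\end{claim}

\begin{proof}\renewcommand{\qedsymbol}{}
The system makes sense for any $n$ lines in $\PP^n$ with a marked point on each, provided that the points span a hyperplane containing none of the lines. The entries $b_{ii}$ do not occur in it. Changing $e_0$ adds a constant to each column of $(b_{ik})$, rescaling $h$ rescales all equations, and rescaling the $x_i$ amounts to rescaling the unknowns. So the absence of nonzero solutions is a well-defined open condition on the marked lines.

Let $e_0,p_1,\dots,p_n$ be a basis of $W$, with the indices of the $p_i$ taken modulo $n$. Consider the lines $\ell_i=\langle p_i,\,e_0+p_{i-1}\rangle$, marked at $p_i$. Here $b_{i,i-1}=1$ and all other entries vanish. For $c\notin\{a-2,a-1,a,a+1\}$, the equation for $\{a-1,a,c\}$ reads $w_{ac}=0$. Since $n\geq5$, this includes $w_{a,a+2}=0$. The equation for $\{a-1,a,a+1\}$ is $w_{a,a+1}+w_{a+1,a-1}=0$, so $w_{a,a+1}=0$ as well. By skew-symmetry, $w=0$.

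It remains to place these lines on a canonical curve; we use a graph curve in the sense of \cite{BE91}. Put $\ell'_i=\langle p_{i-1},\,e_0+p_i\rangle$. Let $C_0$ be the stable curve obtained by gluing $\ell_i$
$$
\text{to }\ell'_{i+1}\text{ at }p_i,\qquad\text{to }\ell'_{i-1}\text{ at }e_0+p_{i-1},\qquad\text{to }\ell'_i\text{ at }e_0+p_{i-1}+p_i .
$$
It is connected, with $2n$ components and $3n$ nodes, so its genus is $n+1=g$. To a linear form $v$ on $W$ we attach the differential whose residues at these three points of $\ell_i$ are
$$
v(p_i),\qquad v(e_0+p_{i-1}),\qquad-v(e_0+p_{i-1}+p_i),
$$
with opposite residues on the other branches. The residues add up to zero on every $\ell_i$ and every $\ell_i'$. This defines an injective, hence bijective, map $W^*\to H^0(C_0,\omega_{C_0})$. The canonical map of $C_0$ sends each node to the point of the same name, so it maps the component $\ell_i$ isomorphically onto the line $\ell_i$.

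Now move the marked points slightly along the $\ell_i$, so that they become smooth points of $C_0$, and then smooth the pointed curve. By openness we obtain a smooth canonical curve with $n$ points at which \eqref{system} has no nonzero solution. The space of $n$-pointed curves is irreducible, and the claim follows.
\end{proof}

By the claim, all $\dot x_i$ vanish. Then \eqref{derivative} becomes $\sum x_i^2\dot y_i=0$, so all $\dot y_i$ vanish, because the monomials $x_i^2x_j$ are distinct. Thus the subscheme $2D_\varepsilon\subset\PP(W)$ is constant to first order. As it lies on $C_\varepsilon$, the normal field $\nu$ vanishes on $2D$.

By the residue theorem, $-F_3$ is given by the same formula with $E$ in place of $D$. The pair $(C,E)$ is general too, so $\nu$ also vanishes on $2E$. Since $D+E$ is a hyperplane section, $\nu$ comes from $H^0(C,N(-2))$. For $g\geq7$, Lemma \ref{normalBundle} gives $\nu=0$. By Lemma \ref{trivial}, the deformation is trivial.

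\medskip

We have shown that the map sending a framed pair with $L\in\Theta$ to $\Theta_{3,L}\subset\CC^g$ is an immersion on a dense open set. This map is algebraic, because flat coordinates are algebraic to every finite order \cite{Kem86}. So it has finite fibres on that open set. Together with Lemma \ref{coneAndJet}, this proves the last assertion of the theorem.

By Lemma \ref{criterion}, a general point of the universal theta divisor is $3$-regular. Hence so are the nearby points outside $\Theta$, and $P_3$ is dense in $P$. The map $j_3$ has finite fibres on $P_3$. Two cubic forms are equivalent if and only if their hypersurfaces are projectively equivalent, so (b) holds on the image of $P_3$. Finally, apply Proposition \ref{prolongation} with $k=3$ and $S=P$. The image $U$ of $S^\circ\cap P_3$ satisfies (a) and (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{everyCurve} and Corollary \ref{formula}]
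(a) Let $L\in\Theta$ be a smooth point such that $D+E$ is reduced and Lemma \ref{multiplication} holds. The description of $I_m(C)$ is Corollary \ref{ideal}. For $m=2$, the part of degree $4$ in $(s,u)$ of \eqref{expansion} gives Corollary \ref{formula}.

Now identify $W'$ with $W$ so that $\Theta'_{2m,L'}=\Theta_{2m,L}$. Then $\Theta'$ is smooth and nondegenerate at $L'$, and its Legendre transform $F'$ satisfies $F'_{2m}=F_{2m}$. A general form near $h$ has a reduced divisor on $C'$, so Proposition \ref{residue} applies at the general point near $L'$. Moving the origin changes a Legendre transform only by a linear function. Hence every $q\in I_m(C')$, viewed as a differential operator, annihilates $F'$ on a dense set, and thus identically. It follows that $I_m(C')\subset I_m(C)$. On the other hand $\dim I_m(C')\geq\dim I_m(C)$, because $C$ is projectively normal. So the two spaces are equal, and the canonical image of $C'$ is $C$.

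We may therefore assume that $C'=C$ and that the given linear isomorphism is a scalar $\lambda$. Then $L'=\OO_C(D')$ with $D'\leq D+E$. Comparing the second derivatives of the Legendre transforms gives
$$
\sum_{x\in D'}\Res_x\frac qh=\lambda\sum_{x\in D}\Res_x\frac qh\qquad\text{for all }q\in H^0(C,\omega_C^2).
$$
Since $h^1(C,\omega_C^2(-D-E))=1$, the residue theorem is the only linear relation among these $2g-2$ residues. So the function $1_{D'}-\lambda 1_D$ is constant on $D+E$. In particular, $D'$ contains all of $D$ or none of it. Thus $D'=D$ or $D'=E$.

(b) Let $B$ parametrize the curves of the theorem; the condition on the ideal is open. Take $L$ as in (a), and a deformation satisfying \eqref{fixed} with $k=2m$. Any $q\in I_m(C)$ extends to a holomorphic family $q_\varepsilon\in I_m(C_\varepsilon)$, and $q_\varepsilon$ is apolar to $F_{2m,\varepsilon}$. As $\dot F_{2m}=0$, the form $\dot q$ is apolar to $F_{2m}$. So $\dot q\in I_m(C)$, which means that $\nu(q)=0$. Since $I_m(C)$ generates the ideal sheaf of $C$, we get $\nu=0$.

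By Lemmata \ref{trivial} and \ref{criterion}, the point $L$ is $2m$-regular. Hence $P_{2m}$ meets the fibre $S$ of $P$ over $C$ in a dense open set. Apply Proposition \ref{prolongation} to this $S$ with $k=2m$, and let $U_C$ be the image of $S^\circ\cap P_{2m}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{abelian}]
Let $B\to\Acal_g$ be a fine moduli space with level structure that carries a universal theta divisor. We show that a general point of a product of elliptic curves is $5$-regular in the universal family.

At a diagonal period matrix we can take $\theta(z)=\prod_i\vartheta_i(e_i+z_i)$, where $\vartheta_i$ is the odd theta function of the $i$-th curve. Put $f_i=(\vartheta_i'/\vartheta_i)(e_i+z_i)$. By the heat equation, the tangent vectors to the universal family act on $\theta$ as the operators $\sum_{i\leq j}\xi_{ij}\partial_i\partial_j+\sum_iv_i\partial_i$, and $(\xi_{ij},v_i)$ are linear coordinates on the tangent space. After division by $\theta$, we have to show that
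$$
\sum_{i<j}\xi_{ij}f_if_j+\sum_i\big(\xi_{ii}(f_i'+f_i^2)+v_if_i\big)+\sum_{i,j}a_{ij}z_jf_i+p\ \in\ \mfrak^6
$$
forces all coefficients and $p$ to vanish. For general $e_i$ we have $f_i''(0)\neq0$. For $i\neq j$, the coefficient of $z_i^2z_j^2$ then gives $\xi_{ij}=0$, and that of $z_i^2z_j$ gives $a_{ij}=0$. The mixed terms of $p$ vanish, and the remaining equation splits into equations in one variable.

It is thus enough to show that the Wronskian of the six functions
$$
1,\quad z,\quad z^2,\quad\vartheta'/\vartheta,\quad z\,\vartheta'/\vartheta,\quad\vartheta''/\vartheta
$$
is not identically zero, that is, that they are linearly independent. At a lattice point $\alpha+\beta\tau$, the last three have the residues $1$, $\alpha+\beta\tau$ and $-4\pi i\beta$. These are linearly independent functions of $(\alpha,\beta)\in\mathbb Z^2$, which proves regularity.

Let $\widetilde Z\subset B$ be an irreducible closed subvariety mapping onto $Z$. It contains a product of elliptic curves, so $P_5$ meets its preimage in a dense open set. Now apply Proposition \ref{prolongation} with $k=5$ to the smooth locus of $\widetilde Z$.
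\end{proof}

\begin{example}[Example \ref{genusSix} continued]
The claim in the proof of Theorem \ref{mainTheorem} holds for $g=6$, but Lemma \ref{normalBundle} does not apply. A general curve of genus $6$ is a quadric section $\{q=0\}$ of a quintic del Pezzo surface. Let $\Omega$ be a nowhere vanishing $2$-form on the surface with values in $\OO(1)$. A linear form $v$ gives the differential $\Res(v\,\Omega/q)$ on $C$, and $F_3(v^3)$ is the sum over $D$ of the local residues of $v^3\Omega$ with respect to $(q,h^2)$. These residues do not change when $q$ is replaced by $q+\varepsilon h^2$. So all curves $\{q+\varepsilon h^2=0\}$ with $\varepsilon$ small have the same osculating cone of order $3$ at $\OO(D)$. This pencil is the missing parameter.
\end{example}

\end{document}
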